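\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A simple Burkholder function]{A simple Burkholder function\\ for weighted $L^p$ bounds for stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G44. Secondary: 60G42.}
\keywords{martingale, stochastic integral, Muckenhoupt weight, Bellman function, maximal inequality}

\begin{abstract}
We give a one-line formula for a Burkholder function associated with the weighted $L^p$ bound for stochastic integrals of continuous martingales, $1<p<\infty$. Its concavity follows from a single estimate of a second derivative. This yields a short proof of the results of Ba\~nuelos, Brzozowski and Os\k{e}kowski, including the maximal inequality with the optimal power of $[W]_{A_p}$, without duality, extrapolation or sparse domination.
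\end{abstract}

\maketitle

\section{Introduction}

We work on a probability space $(\Omega,\F,\mathbb P)$ with a filtration $(\F_t)_{t\ge0}$ which satisfies the usual conditions and in which every martingale is continuous. Given a martingale $X$ and a predictable process $H$ with $|H|\le1$, put
\begin{equation}\label{Y}
Y_t=H_0X_0+\int_{0+}^tH_u\,dX_u,\qquad |Y|^*=\sup_{t\ge0}|Y_t|.
\end{equation}
The exponent $1<p<\infty$ is fixed throughout, and we write
$$q=\frac p{p-1},\qquad p^*=\max\{p,q\},\qquad \gamma=\max\Big\{1,\frac1{p-1}\Big\}.$$
Burkholder \cite{Bu1,Bu2} proved the sharp inequality $\|Y\|_{L^p}\le(p^*-1)\|X\|_{L^p}$. His method is to exhibit a majorant of $|y|^p-(p^*-1)^p|x|^p$ which is nonpositive for $|y|\le|x|$ and concave along all lines with slope in $[-1,1]$.

Our subject is the weighted form of this result. A weight is a positive integrable random variable $W$. It generates the processes
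$$W_t=\E(W|\F_t),\qquad V_t=\E(W^{-1/(p-1)}|\F_t).$$
Its characteristic $[W]_{A_p}$ is the least $c$ such that $W_tV_t^{p-1}\le c$ almost surely for all $t$, and $W$ is called an $A_p$ weight if this number is finite \cite{IK}. We set $\|f\|_{L^p(W)}=(\E|f|^pW)^{1/p}$ and $\|X\|_{L^p(W)}=\sup_t\|X_t\|_{L^p(W)}$.

The bound $\|Y\|_{L^2(W)}\lesssim[W]_{A_2}\|X\|_{L^2(W)}$ is due to Wittwer \cite{Wi} in the dyadic case and to Domelevo and Petermichl \cite{DP1} in continuous time. Both proofs go through duality and build on the work of Nazarov, Treil and Volberg \cite{NTV}. Ba\~nuelos, Brzozowski and Os\k{e}kowski \cite[Theorem 3.1]{BBO} found an explicit function of four variables which gives this bound directly, in Burkholder's manner. It is assembled from six building blocks on three regions, and its concavity is checked region by region, by estimating a series of determinants.

We will show that one can use instead
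\begin{equation}\label{intro}
B(x,y,w,v)=\min_{b\ge|y|}\bigg\{b^pw-\frac{(\lambda|x|+kb)^p}{v^{p-1}}\bigg\},
\qquad k=\frac12-\frac14\Big(\frac{wv^{p-1}}c\Big)^{1/(2p)},
\end{equation}
where $c\ge[W]_{A_p}$ and $\lambda$ is a constant multiple of $c^\gamma$. The precise statement is Theorem \ref{function} below. The formula works for every $p$, whereas the construction in \cite{BBO} is confined to $p=2$. It therefore leads directly to the following result, which is obtained in \cite[Theorem 1.2]{BBO} by extrapolation.

\begin{theorem}\label{maximal}
If $W$ is an $A_p$ weight and $X$, $Y$ are as in \eqref{Y}, then
\begin{equation}\label{main}
\|\,|Y|^*\|_{L^p(W)}\le C_p[W]_{A_p}^{\max\{1,1/(p-1)\}}\|X\|_{L^p(W)},
\end{equation}
with $C_p=48p^*4^{p^*}$. No smaller exponent is possible with a constant depending only on $p$.
\end{theorem}

Another route to \eqref{main} is sparse domination, used by Lacey \cite{La} for martingale transforms and carried over to continuous time by Domelevo, Petermichl and \v Skreb \cite{DP2,DPS}; see also \cite{CZZ}. The proof in \cite{DP2} combines a weak-type inequality, an iterated stopping procedure, duality, Doob's inequality under two changes of measure, and extrapolation. It covers jumps and Hilbert-space values, which we do not treat, and it has better constants, but it produces no Burkholder function. Our proof of \eqref{main} needs none of those five ingredients. It consists of one elementary estimate (Lemma \ref{hessian}) and one application of It\^o's formula (Lemma \ref{ito}).

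Several ideas are borrowed. Expanding the square in \eqref{intro} for $p=2$ reveals the mixed term $|x||y|w^{1/4}v^{-3/4}$ of \cite{BBO}. The way this term is packaged is a modification of a dual Bellman function from \cite{NTV,DP1}; see Remark \ref{origin}. To reach the maximal function, the authors of \cite{BBO} use the reflected process $\sup_{u\le t}Y_u-Y_t$. We apply the same Skorokhod reflection at a moving barrier, which keeps the process in a region where the special function is smooth.

Section 2 describes the method. Section 3 contains the verification of \eqref{intro} and the proof of Theorem \ref{maximal}. Only standard stochastic calculus \cite{RY} is assumed.

\section{Burkholder's method}

Fix $c\ge1$. If $[W]_{A_p}\le c$, then by Jensen's inequality and the continuity of paths, the martingale $(W,V)$ never leaves the set
$$\D_c=\{(w,v)\in(0,\infty)^2:1\le wv^{p-1}\le c\}.$$
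Call a vector $(d,e,r,s)\in\R^4$ \emph{admissible} if $|e|\le|d|$. As in \cite{BBO}, a Burkholder function for a given $G:\R^2\times\D_c\to\R$ is a continuous function $B:\R^2\times\D_c\to\R$ with three properties.
\begin{itemize}
\item[1$^\circ$] $B(x,y,w,v)\le0$ whenever $|y|\le|x|$.
\item[2$^\circ$] $B\ge G$.
\item[3$^\circ$] For every point of the domain and every admissible vector, the function
$$\xi_B(t)=B(x+td,y+te,w+tr,v+ts)$$
is concave on each interval on which it is defined.
\end{itemize}

For the maximal inequality we need only the smooth part of such a function. Given a continuous $m:\D_c\to(0,\infty)$, let
$$\K=\{(x,y,w,v)\in[0,\infty)\times(0,\infty)\times\D_c:\ y\ge m(w,v)x\}.$$
For $X$, $Y$, $W$ as above and $\e>0$, define
\begin{equation}\label{Z}
\bar X_t=|X_t|+\e,\qquad A_t=\sup_{u\le t}\big(m(W_u,V_u)\bar X_u-Y_u\big),\qquad Z_t=Y_t+A_t.
\end{equation}
The process $\Xi=(\bar X,Z,W,V)$ stays in $\K$. It starts on the surface $y=mx$, and the continuous nondecreasing process $A$ grows only when $\Xi$ is on this surface.

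\begin{lemma}\label{ito}
Let $F$ be of class $C^2$ in a neighborhood of $\K$. Assume that on $\K$,
\begin{itemize}
\item[(a)] $F\le0$ and $F_y=0$ at the points where $y=mx$;
\item[(b)] $F_x\le0$;
\item[(c)] $\langle D^2F\,\zeta,\zeta\rangle\le0$ for all admissible $\zeta$.
\end{itemize}
Then $F(\Xi_t)\le M_t$ for all $t$, where $M$ is a local martingale with $M_0=0$.
\end{lemma}

\begin{proof}
By Tanaka's formula, $d\bar X=\sgn(X)\,dX+dL$, where $L$ is nondecreasing and $\sgn0=-1$. Write $d\langle\Xi^i,\Xi^j\rangle=\Gamma_{ij}\,d\mu$, with $\mu=\sum_i\langle\Xi^i\rangle$ and $\Gamma$ a nonnegative-definite matrix. It\^o's formula gives
$$F(\Xi_t)=F(\Xi_0)+M_t+\int_0^tF_y(\Xi)\,dA+\int_0^tF_x(\Xi)\,dL+\frac12\int_0^t\tr\big(D^2F(\Xi)\Gamma\big)\,d\mu,$$
where $M$ collects the stochastic integrals. By (a), we have $F(\Xi_0)\le0$ and the first integral vanishes. The second is nonpositive by (b). Finally, the second row of $\Gamma$ is $H\sgn(X)$ times the first, so all vectors in the range of $\Gamma$ are admissible. By the spectral theorem, $\Gamma$ is a sum of matrices $\zeta\zeta^T$ with $\zeta$ in this range. Hence the last integral is nonpositive by (c).
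\end{proof}

\section{A special function}

Let $\lambda=12p^*4^{p^*}c^\gamma$. We regard
$$a=wv^{p-1},\qquad\theta=(a/c)^{1/(2p)},\qquad k=\frac12-\frac\theta4$$
as functions of $w,v>0$. On $\D_c$ we have $a/c\le\theta\le1$ and $1/4\le k\le1/2$, and there we put
$$m=\frac{\lambda}{(a/k)^{1/(p-1)}-k}.$$
The denominator lies between $1/2$ and $(4c)^{1/(p-1)}\le\lambda$, so $m$ is continuous and $m\ge1$. Define
\begin{align*}
F(x,y,w,v)&=y^pw-(\lambda x+ky)^pv^{1-p},\\
B(x,y,w,v)&=F\big(|x|,\max\{|y|,m|x|\},w,v\big).
\end{align*}
The function $B$ is continuous on $\R^2\times\D_c$. On the open set where $y$, $w$, $v$ and $\lambda x+ky$ are positive, which contains $\K$, the function $F$ is smooth and decreasing in $x$. In particular, (b) holds.

\begin{theorem}\label{function}
The function $B$ is given by \eqref{intro} and satisfies 1$^\circ$--3$^\circ$ with
$$G(x,y,w,v)=\tfrac12\big(|y|^pw-(2\lambda)^p|x|^pv^{1-p}\big).$$
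\end{theorem}

For $p=2$ we have $G=\frac12(y^2w-768^2c^2x^2v^{-1})$. This is \cite[Theorem 3.1]{BBO}, with $768$ in place of a constant close to $1109$. We begin with the size conditions.

\begin{lemma}\label{size}
Formula \eqref{intro} holds, $B$ satisfies 1$^\circ$ and 2$^\circ$, and $F$ satisfies \textup{(a)}.
\end{lemma}

\begin{proof}
Fix $(w,v)\in\D_c$ and $x\ge0$. For $y>0$, the derivative
\begin{equation}\label{Fy}
F_y=pv^{1-p}\big(ay^{p-1}-k(\lambda x+ky)^{p-1}\big)
\end{equation}
has the sign of $y-mx$. This proves \eqref{intro}, and shows that $F(x,mx,w,v)\le F(x,0,w,v)\le0$. Thus (a) holds, and so does 1$^\circ$, because $m\ge1$. Next, for $x,y\ge0$, convexity and $k\le1/2$ give $(\lambda x+ky)^p\le\frac12(2\lambda x)^p+\frac12y^p$. Since $v^{1-p}\le w$, we get
\begin{equation}\label{FG}
F(x,y,w,v)\ge G(x,y,w,v)\qquad\text{for }x,y\ge0.
\end{equation}
This implies 2$^\circ$, as $G$ increases with $|y|$.
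\end{proof}

The next lemma is the main step.

\begin{lemma}\label{hessian}
The function $F$ satisfies \textup{(c)}.
\end{lemma}

\begin{proof}
Fix a point of $\K$ and an admissible vector $(d,e,r,s)$, and let primes denote derivatives in this direction. Put $h=\lambda x+ky$ and
$$\rho=\frac hy,\quad E=\frac ey,\quad R=\frac rw,\quad S=\frac sv,\quad\Delta=\frac{h'}h-S,\quad Q=\max\{|\Delta|,|R|,|S|\}.$$
Direct differentiation gives
$$(y^pw)''=py^pw\big((p-1)E^2+2ER\big),\qquad(h^pv^{1-p})''=ph^pv^{1-p}\big((p-1)\Delta^2+h''/h\big),$$
and $h''=y(k''+2k'E)$. Hence $F''=py^pv^{1-p}(I-J)$, where
$$I=a\big((p-1)E^2+2ER\big)-2\rho^{p-1}k'E,\qquad J=\rho^{p-1}\big((p-1)\rho\Delta^2+k''\big).$$
We will prove that
\begin{equation}\label{IJ}
I\le\frac{a\rho^{p-1}Q^2}{16p^*c}\le J.
\end{equation}

On $\K$ we have $x\ge0$ and $F_y\ge0$, that is, $\rho\ge k$ and, by \eqref{Fy}, $k\rho^{p-1}\le a$. Therefore
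\begin{equation}\label{rho}
\rho\ge1/4,\qquad\rho^{p-1}\le4a\le4c.
\end{equation}
Using the first bound if $p\ge2$ and the second if $p<2$, we get $c\rho^{2-p}\le4^{p^*-2}c^\gamma$. This is the source of the exponent $\gamma$. By the choice of $\lambda$ and \eqref{rho},
\begin{equation}\label{lambda}
\lambda\ge192p^*c\rho^{2-p}\ge48p^*\rho.
\end{equation}

Since $\theta$ is a multiple of $w^{1/(2p)}v^{1/(2q)}$, we have $\theta'/\theta=\frac12(R/p+S/q)$ and
$$\frac{\theta''}\theta=\frac14\Big(\frac Rp+\frac Sq\Big)^2-\frac12\Big(\frac{R^2}p+\frac{S^2}q\Big)\le-\frac14\Big(\frac{R^2}p+\frac{S^2}q\Big).$$
Recalling that $a/c\le\theta\le1$, we obtain
$$|k'|\le\frac Q8,\qquad k''\ge\frac{a}{16p^*c}(R^2+S^2).$$
As $(p-1)\rho\ge1/(4p^*)\ge a/(16p^*c)$, the right-hand inequality in \eqref{IJ} follows.

For the left-hand inequality, divide $h'=\lambda d+ke+k'y$ by $y$ and use $|e|\le|d|$:
$$\lambda|E|\le\frac{\lambda|d|}y=|\rho(\Delta+S)-k'-kE|\le2\rho Q+\frac Q8+\frac{|E|}2\le\frac52\rho Q+\frac{|E|}2.$$
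Since $\lambda\ge3$, this yields $|E|\le3\rho Q/\lambda$. In particular $(p-1)|E|\le Q$, by \eqref{lambda}. In view of \eqref{rho}, the three terms of $I$ are then at most $aQ|E|$, $2aQ|E|$ and $aQ|E|$. So, by \eqref{lambda} again,
\[
I\le4aQ|E|\le\frac{12a\rho Q^2}\lambda\le\frac{a\rho^{p-1}Q^2}{16p^*c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{function}]
Only 3$^\circ$ remains. It suffices to show that at each interior point of its interval of definition, $\xi_B$ is touched from above, locally, by a smooth function $g$ with $g''\le0$ at that point. Indeed, if the continuous function $\xi_B$ dipped below one of its chords $\ell$, then for small $\e>0$ the function $\xi_B(t)-\ell(t)-\e t^2$ would have an interior local minimum, and there we would have $g''\ge2\e$.

We may assume that the point is $t=0$ and, by symmetry, that $x,y\ge0$. If $x=y=0$, then $g=0$ works, by 1$^\circ$. Otherwise $b=\max\{y,m(w,v)x\}$ is positive, so $b+te\ge|y+te|$ for small $|t|$. By \eqref{intro} and the monotonicity of $F$ in its first variable,
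$$\xi_B(t)\le g(t):=F(x+td,b+te,w+tr,v+ts)$$
for small $|t|$, with equality at $t=0$. Since $(x,b,w,v)\in\K$, Lemma \ref{hessian} gives $g''(0)\le0$.
\end{proof}

\begin{remark}\label{origin}
For $p=2$, maximizing a quadratic polynomial shows that
$$B(x,y,w,v)=\sup_{z\in\R}\bigg\{2yz-\frac{\lambda^2x^2w+z^2v+2k\lambda|x||z|}{wv-k^2}\bigg\}.$$
A fraction of this form, with $k$ replaced by $-K$ for a positive concave function $K(w,v)$, is one of the pieces of the dual Bellman function in \cite{DP1}, and goes back to \cite{NTV}. There it is used only in an intermediate range of $|x|/|z|$, and further functions are added to it. Our change is to shift the convex function $-K$ upwards so that it stays above a positive constant. This gives the bounds \eqref{rho}, which make further terms unnecessary.
\end{remark}

We can now prove the maximal inequality.

\begin{proof}[Proof of \eqref{main}]
Take $c=[W]_{A_p}$, fix $t$, and let $\bar X$, $A$, $Z$ be given by \eqref{Z}. We have checked all the assumptions of Lemma \ref{ito}. Let $(\tau_n)$ localize the process $M$ from that lemma, and put $\tau=\tau_n\wedge t$. By \eqref{FG},
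$$Z_\tau^pW_\tau\le(2\lambda)^p\bar X_\tau^pV_\tau^{1-p}+2M_\tau.$$
Since $\bar X$ is a submartingale, the conditional H\"older inequality gives
$$\bar X_\tau^p\le\big(\E(\bar X_t|\F_\tau)\big)^p\le\E(\bar X_t^pW|\F_\tau)\,V_\tau^{p-1}.$$
Hence $\E Z_\tau^pW_\tau\le(2\lambda)^p\,\E\bar X_t^pW$, and Fatou's lemma yields $\|Z_t\|_{L^p(W)}\le2\lambda\|\bar X_t\|_{L^p(W)}$. The same bound holds for the process $\tilde Z=-Y+\tilde A$ built from $-Y$.

Both $A_t$ and $\tilde A_t$ are nonnegative, because $m\ge1$ and $|Y_0|\le|X_0|$. Moreover, $A_t\ge-Y_u$ and $\tilde A_t\ge Y_u$ for $u\le t$. Consequently,
$$\sup_{u\le t}|Y_u|\le A_t+\tilde A_t=Z_t+\tilde Z_t,$$
and the $L^p(W)$ norm of the left-hand side is at most $4\lambda\|\bar X_t\|_{L^p(W)}$. Letting $\e\to0$ and then $t\to\infty$, we obtain \eqref{main}.
\end{proof}

The optimality of the exponent is known. For completeness we derive it from a Brownian version of the usual power-weight examples (cf.\ \cite{Buc}).

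\begin{proof}[Optimality of the exponent]
Let $\beta$ be a Brownian motion started at $0$ and stopped on leaving $(-1,1)$, and let $L$ be its local time at $0$. For $u>0$, the process $(1+u|\beta|)e^{-uL}$ is a bounded martingale, so $\E e^{-uL_\infty}=1/(1+u)$ and $L_\infty$ is exponential with mean $1$. Fix $0<\delta<1$ and put $N=e^{(1-\delta)L_\infty}$. Then $\E N=1/\delta$, and the strong Markov property gives
$$N_t:=\E(N|\F_t)=e^{(1-\delta)L_t}\Big(|\beta_t|+\frac{1-|\beta_t|}\delta\Big)\le\frac{e^{(1-\delta)L_t}}\delta.$$
Since also $N\ge e^{(1-\delta)L_t}$, we have $[N]_{A_p}\le\delta^{-1}$ and $[N^{1-p}]_{A_p}\le\delta^{1-p}$. At the last zero of $\beta$ we have $L_t=L_\infty$ and $N_t=N/\delta$. Suppose now that \eqref{main} holds with an exponent $\alpha\ge0$ and a constant depending only on $p$.

First take $W=N$, $X=\beta$ and $Y=\int\sgn(\beta)\,d\beta=|\beta|-L$. Then $\|X\|_{L^p(W)}^p\le\delta^{-1}$, while
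$$\|\,|Y|^*\|_{L^p(W)}^p\ge\E L_\infty^pN=\int_0^\infty u^pe^{-\delta u}\,du\ge\delta^{-p-1}.$$
Letting $\delta\to0$, we get $\alpha\ge1$.

Next take $W=N^{1-p}$. Because $\|X\|_{L^p(W)}$ is a supremum over deterministic times, we insert a random delay. Let $\sigma$ be an independent time, uniform on $[0,T]$ and known at time $0$. On $[\sigma,\sigma+1]$ run an auxiliary independent Brownian motion, let $\eta$ be the sign of its final value, and start $\beta$ at time $\sigma+1$. In the resulting filtration all martingales are continuous and $[W]_{A_p}$ is unchanged. The martingale $X_t=Y_t=\E(\eta N|\F_t)$ vanishes up to time $\sigma$ and satisfies $|Y|^*=N/\delta$, so $\|\,|Y|^*\|_{L^p(W)}^p=\delta^{-p}\,\E N$. On the other hand,
$$\E|X_t|^pW=\frac1T\int_{(t-T)^+}^tf(u)\,du,\qquad\text{where }f(u)=\E|X_{\sigma+u}|^pW.$$
The function $f$ does not depend on $T$. Since $|X|^pW\le\delta^{-p}N$, it is bounded and tends to $\E N$ as $u\to\infty$. Thus $\|X\|_{L^p(W)}^p\le2\,\E N$ for large $T$. Letting $\delta\to0$, we get $\alpha(p-1)\ge1$.
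\end{proof}

\end{document}
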